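# Sharp $L^p$ theory of the matrix-scaled Calderón formula, and inversion of Riesz potentials and Radon transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ólafsson, Ournycheva and Rubin proved an $L^2$ Calderón formula on the space of $n\times m$ matrices, with a positive definite matrix as scaling parameter. For smooth wavelets we determine exactly when it holds in $L^p$. Put $p_0=(n+m-1)/(m-1)$. With one-sided truncation, the formula holds in norm and almost everywhere for $1\le p<p_0$. With the original two-sided truncation, it holds almost everywhere precisely for $2\le p<p_0$, and in norm only for $p=2$. We also find the exact $L^p$ range in which matrix Riesz potentials exist, and prove wavelet inversion formulas for Riesz potentials and Radon transforms in their full ranges of existence.

## 1. Introduction

Throughout, $n\ge m\ge2$ and $1\le p<\infty$. Let $M=M_{n,m}$ be the space of real $n\times m$ matrices, with inner product $x\cdot y=\operatorname{tr}(y'x)$ and norm $|x|$. Let $M^\circ$ be the matrices of rank $m$, and let $\sigma_1\ge\dots\ge\sigma_m$ denote singular values. Put
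$$|x|_m=\det(x'x)^{1/2},\qquad \langle x\rangle=\det(I+x'x)^{1/2},\qquad p_\beta=\frac{n+m-1}{\beta+m-1}.$$
Note that $p_0>2$. Our Fourier transform is $\hat f(y)=\int e^{ix\cdot y}f(x)\,dx$, and $b(D)$ is the operator with multiplier $b$.

Let $P$ be the cone of positive definite $m\times m$ matrices, with invariant measure $d_*a=\det(a)^{-(m+1)/2}da$. For a wavelet $h$, set $h_a(x)=\det(a)^{-n/2}h(xa^{-1/2})$ and
$$T_{\varepsilon,\rho}f=\int_{\varepsilon I<a<\rho I}f*h_a\,d_*a,\qquad T_{\varepsilon,\infty}f=\int_{a>\varepsilon I}f*h_a\,d_*a .$$

The Riesz potential is $I^\alpha f=f*\mu_\alpha$. We call $\alpha$ *allowed* in the following two cases (see [OOR, §2.2] for the normalizations).

- $m-1<\operatorname{Re}\alpha<n$ and $\alpha\notin\{n-m+1,n-m+2,\dots\}$. Then $\mu_\alpha$ is a nonzero multiple of $|x|_m^{\alpha-n}dx$.
- $\alpha=k\in\{1,\dots,\min(m-1,n-m)\}$. Then $\mu_k$ is a positive multiple of the $O(n)$-average of Lebesgue measure on the matrices whose last $n-k$ rows vanish.

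For $1\le k\le n-m$, the Radon transform $\mathcal Rf(\xi,t)$ is the integral of $f$ over $\{x:\xi'x=t\}$. Here $t\in M_{n-k,m}$, and $\xi$ ranges over orthonormal $(n-k)$-frames in $\mathbb R^n$, with invariant probability measure $d_*\xi$.

### 1.1. Previously known results

To my knowledge, the best previous results are the following.

- [OOR, Theorem 3.3] proves $T_{\varepsilon,\rho}f\to cf$ in $L^2$ for $f\in L^2$. Theorem 4.1 there inverts $I^\alpha$ by wavelets for $f\in L^2\cap L^p$ with $p<n/(\operatorname{Re}\alpha+m-1)$. Theorem 5.7 inverts $\mathcal R$ by ridgelets for $f\in L^1\cap L^2$. All limits are in $L^2$.
- Aliev, Rubin, Sezer and Uyhan [ARSU] discuss the case $p\ne2$ as open, calling it "still mysterious".
- Rubin [R] proved that $I^\alpha f$ exists for $p<n/(\operatorname{Re}\alpha+m-1)$. Ournycheva and Rubin [OR1] showed that $I^kf$ can diverge for $p\ge p_k$. They posed the range $n/(\operatorname{Re}\alpha+m-1)\le p<p_{\operatorname{Re}\alpha}$ as an open problem.
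- The transform $\mathcal R$ exists on $L^p$ exactly when $p<p_k$. In that range it can be inverted by mean value operators and a fractional derivative taken in the sense of distributions [OR1, OR2].

### 1.2. The wavelets

Call $U$ *invariant* if $U(O_1yO_2)=U(y)$ for all orthogonal $O_1,O_2$. Equivalently, $U(y)=u(y'y)$, where $u$ depends only on eigenvalues. For continuous $u$, this is the symmetry condition of [OOR]. Indeed, that condition says $u(gg')=u(g'g)$ for diagonalizable $g$ with positive eigenvalues, and it applies to $g=Os^{1/2}$ when $s$ has simple spectrum and $O$ is near $I$.

For $X\in M_{n,n}$, let $D_XF(y)=\frac d{dt}F(e^{tX}y)|_{t=0}$. Let $[F]_L(y)$ be the sum of $|D_{X_1}\cdots D_{X_j}F(y)|$ over $0\le j\le L$ and all matrix units $X_i$.

**Definition.** For $\lambda\in\mathbb R$, the class $S^\lambda$ consists of the invariant $U\in C^\infty(M^\circ)$ such that
$$[U]_L(y)\le C_{L,N}\,|y|_m^\lambda(1+|y|)^{-N}\quad\text{for all }L,N.$$

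The hypotheses below cover every invariant Schwartz wavelet with an absolutely convergent, nonzero admissibility integral (Lemma 1). This includes all wavelets of [OOR, Theorem 4.1] with nonzero constant. It also includes compactly supported wavelets $\det(\partial'\partial)^N\phi$, with $N$ large, $\phi\ne0$ invariant and $\hat\phi\geq0$. The $L^2$ Theorems 3.3 and 5.7 of [OOR] also permit rough wavelets, which we do not treat.

### 1.3. New results

**Theorem 1.** Let $\hat h(y)=u(y'y)$ belong to $S^\lambda$ with $\lambda>m-1$, and suppose $c_h=\int_Pu\,d_*s\neq0$.

**(a)** If $p<p_0$ and $f\in L^p$, then $T_{\varepsilon,\infty}f(x)$ converges absolutely for every $x$. Moreover, $T_{\varepsilon,\infty}f\to c_hf$ in $L^p$ and a.e. as $\varepsilon\to0$. If $p\ge p_0$, absolute convergence fails on a set of positive measure for some $f\in L^p$ and some $\varepsilon$.

**(b)** The joint limit $\lim_{\varepsilon\to0,\rho\to\infty}T_{\varepsilon,\rho}f=c_hf$ holds a.e. for every $f\in L^p$ if and only if $2\le p<p_0$.

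**(c)** This joint limit holds in $L^p$ for every $f\in L^p$ if and only if $p=2$.

The positive part of (b) is new even for $p=2$. The next theorem solves the problem posed in [OR1].

**Theorem 2.** Let $\alpha$ be allowed and $\beta=\operatorname{Re}\alpha$. Then $I^\alpha f$ converges absolutely a.e. for every $f\in L^p$ if and only if $p<p_\beta$.

**Theorem 3.** Consider either of the following settings.

**(i)** The order $\alpha$ is allowed, $\beta=\operatorname{Re}\alpha$, $\hat w(y)=u(y'y)$ on $M$, and
$$G_a=\det(a)^{-\alpha/2}\,w_a*I^\alpha f,\qquad c=\int_Pu(s)\det(s)^{-\alpha/2}d_*s.$$

**(ii)** We have $\beta=k\in\{1,\dots,n-m\}$, $\hat w(z)=u(z'z)$ on $M_{n-k,m}$, and
$$G_a(x)=\det(a)^{-k/2}\iint\mathcal Rf(\xi,t)\,w_a(\xi'x-t)\,dt\,d_*\xi,\qquad c=C_k\int_Pu(s)\det(s)^{-k/2}d_*s.$$
Here $w_a$ is defined with $n-k$ in place of $n$, and $C_k=2^{km}\pi^{km/2}\Gamma_m(\frac n2)/\Gamma_m(\frac{n-k}2)$, where $\Gamma_m$ is the Siegel gamma function.

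Assume $\hat w\in S^\lambda$ with $\lambda>\beta+m-1$, $c\ne0$, and $1\le p<p_\beta$. Then for every $f\in L^p$,
$$cf=\lim_{\varepsilon\to0}\int_{a>\varepsilon I}G_a\,d_*a\qquad\text{in }L^p\text{ and a.e.},$$
and the integral converges absolutely everywhere. The two-sided truncations converge to $cf$ a.e. for all $f\in L^p$ if and only if $p\ge2$. They converge in norm for all $f\in L^p$ if and only if $p=2$.

The use of weighted $L^2$ estimates in §4 follows the idea of Carbery, Rubio de Francia and Vega [CRV]. The counterexamples in §5 adapt Fefferman's Besicovitch-set method [F], including Y. Meyer's modulation argument.

## 2. Symbols and kernels

We use the following standard integration formulas [Mu]. The map $y\mapsto y'y$ sends $|y|_m^{-n}dy$ to a multiple of $d_*s$. If $a^{1/2}=O\operatorname{diag}(e^{t_i})O'$ with $t_1>\dots>t_m$, then
$$d_*a=C\prod_{i<j}\sinh(t_i-t_j)\,dt\,dO.\tag{1}$$
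The function $\langle x\rangle^{-\gamma}$ is integrable if and only if $\gamma>n+m-1$. For $\gamma>m-1$, $A\in P$ and large $N$,
$$\int_P\det(b)^{\gamma/2}(1+\operatorname{tr}bA)^{-N}d_*b=C\det(A)^{-\gamma/2}<\infty.\tag{2}$$

If $U(y)=u(y'y)$ is invariant and $r=y'y>0$, then $u(a^{1/2}ra^{1/2})=u(r^{1/2}ar^{1/2})$. Hence, for $0\le\varepsilon<\rho\le\infty$,
$$\int_{\varepsilon I<a<\rho I}U(ya^{1/2})\,d_*a=\int_{\varepsilon r<s<\rho r}u(s)\,d_*s.\tag{3}$$
For $U=\hat h$, this is the multiplier $\Phi_{\varepsilon,\rho}(y)$ of $T_{\varepsilon,\rho}$. It is bounded by $\int|u|\,d_*s<\infty$ and tends to $c_h$ a.e. As in [OOR], this gives norm convergence for $p=2$.

We also need
$$\langle x+z\rangle\le(1+|z|)^m\langle x\rangle,\qquad\langle xg\rangle\le\langle x\rangle\langle g\rangle\quad(g\in M_{m,m}).\tag{4}$$
The first follows from $\sigma_i(x+z)\le\sigma_i(x)+|z|$. For the second, put $G=I+gg'$ and note that $\langle xg\rangle^2\le\det(I+G^{1/2}x'xG^{1/2})\le\det(G)\langle x\rangle^2$.

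The fields $D_X$ commute with right multiplication by $GL_m$ and span the tangent spaces of $M^\circ$. This has three consequences.

- We have $[F(\cdot\,g)]_L(y)=[F]_L(yg)$. On compact subsets of $M^\circ$, $[F]_L$ is comparable to $\sum_{|\nu|\le L}|\partial^\nu F|$.
- The $D_X$-derivatives of positive order of $\log|y|_m$ are right invariant, hence bounded. Those of $\log\langle y\rangle=\log\left|\binom yI\right|_m$ are therefore bounded too. In particular, $|y|_m^{-\alpha}S^\lambda\subset S^{\lambda-\operatorname{Re}\alpha}$.
- An invariant smooth $U(y)=u(y'y)$ is in $S^\lambda$ if and only if, for all compact $Q\subset P$ and all $L,N$,
$$\|u(b^{1/2}\cdot b^{1/2})\|_{C^L(Q)}\lesssim\det(b)^{\lambda/2}(1+\operatorname{tr}b)^{-N}.\tag{5}$$
This condition does not involve $n$.

**Lemma 1.** Let $U$ be an invariant Schwartz function and $\beta\ge0$. Suppose that $\int|U(y)|\,|y|_m^{-n-\beta}dy<\infty$, or that $U$ vanishes near $M\setminus M^\circ$. Then $U\in S^\lambda$, where $\lambda$ is the least integer exceeding $\beta+m-1$.

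*Proof.* In the first case, (1) shows that $|U(\operatorname{diag}\sigma)|\sigma_m^{-m-\beta}$ is integrable near $\sigma_m=0$ for a.e. $\sigma_1,\dots,\sigma_{m-1}$. So its Taylor coefficients in $\sigma_m$ force $U=O(\sigma_m^\lambda)$ locally uniformly. In both cases, therefore, $U$ vanishes to order $\lambda$ on $M\setminus M^\circ$.

Each $F=D_{X_1}\cdots D_{X_j}U$ is a Schwartz function with the same property, since $e^{tX}$ preserves rank. The functions $\sigma\mapsto F(O_1\operatorname{diag}(\sigma)O_2)$ are bounded in $\mathcal S(\mathbb R^m)$ and vanish to order $\lambda$ on each coordinate hyperplane. Taylor's formula in the variables with $|\sigma_i|\le1$ gives the result. ∎

**Lemma 2.** If $0\le\gamma<n-m+1$, then $\int_{|z|<1}|x+z|_m^{-\gamma}dz\lesssim\langle x\rangle^{-\gamma}$.

*Proof.* We may assume $x$ has columns $\sigma_ie_i$. Let $j$ be the number of $\sigma_i\ge2$. The first $j$ columns of $x+z$ span a volume at least $2^{-j}\sigma_1\cdots\sigma_j\gtrsim\langle x\rangle$. To obtain $|x+z|_m$, multiply this volume by the distance of each later column from the span of its predecessors.

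Integrate columns $m,m-1,\dots,j+1$ successively over unit balls. Each integral is uniformly bounded, since the spans have codimension at least $n-m+1>\gamma$. ∎

**Lemma 3.** Let $\hat h(y)=u(y'y)$ belong to $S^\lambda$.

(a) If $n+\lambda>m-1$, then $|h(x)|\lesssim\langle x\rangle^{-n-\lambda}$. More precisely, $h=\int_Ph^b\,d_*b$, where
$$\widehat{h^b}\in C_c^\infty(M^\circ),\qquad\int|\widehat{h^b}|\,d_*b=|\hat h|,\qquad\int|h^b(x)|\,d_*b\lesssim\langle x\rangle^{-n-\lambda}.$$

(b) If $\lambda>m-1$, then $\int_{s>y'y}u\,d_*s=\hat K(y)$, where $|K(x)|\lesssim\langle x\rangle^{-n-\lambda}$ and $\int K=\int_Pu\,d_*s$.

*Proof.* Choose a conjugation-invariant $0\le\chi\in C_c^\infty(P)$ with $\int\chi\,d_*s=1$. Then $\int\chi(b^{-1/2}sb^{-1/2})\,d_*b=1$ for every $s$. With $v_b(t)=\chi(t)u(b^{1/2}tb^{1/2})$, we get
$$u(s)=\int_P v_b(b^{-1/2}sb^{-1/2})\,d_*b.$$
In case (a), put $V_b(y)=v_b(y'y)$. In case (b), put
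$$V_b(y)=\int_{t>y'y}v_b\,d_*t=\int_P\big(v_b\,{\det}^{-(m+1)/2}\big)(y'y+t)\,dt.$$
In either case the symbol in question is $\int V_b(yb^{-1/2})\,d_*b$. The functions $V_b$ are supported in a fixed ball, and their $C^L$ norms obey the bound in (5). Thus the inverse Fourier transform of $V_b(yb^{-1/2})$ is bounded by a constant times
$$\det(b)^{\frac{n+\lambda}2}(1+\operatorname{tr}b)^{-N}(1+|xb^{1/2}|^2)^{-N}\le\det(b)^{\frac{n+\lambda}2}\big(1+\operatorname{tr}b(I+x'x)\big)^{-N}.$$
Now apply (2). In case (b), $K$ is integrable, and $\int K=\hat K(0)$. ∎

## 3. The positive part of Theorem 1(a)

Put $H(x)=\langle x\rangle^{-n-\lambda}$, so that $|h|,|K|\lesssim H$. For $x\in M^\circ$, substitute $a\mapsto a^{-1}$ and apply (3) to $H(x)|x|_m^n$. This gives
$$\int_{a>I}H_a(x)\,d_*a=C|x|_m^{-n}\int_{z'z<x'x}H(z)\,dz.$$
Assume $x'x=\operatorname{diag}(\sigma_i^2)$. Then the columns of $z$ satisfy $|z_i|<\sigma_i$. Deleting the columns with $\sigma_i<1$ decreases $\langle z\rangle=\det(I+zz')^{1/2}$, and the resulting majorant is integrable in the remaining columns. So the last integral is $O(\prod\min(1,\sigma_i)^n)$, and
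$$\int_{a>I}|h_a(x)|\,d_*a\lesssim\langle x\rangle^{-n}.\tag{6}$$
The right side is in $L^{p'}$ when $p<p_0$. By scaling and Hölder's inequality,
$$\sup_x\int_{a>\varepsilon I}|f|*|h_a|(x)\,d_*a\le C_\varepsilon\|f\|_p\qquad(p<p_0).\tag{7}$$

Since $\langle x\rangle^{-n}\in L^2$, dominated convergence and (3) give $\int_{a>I}h_a\,d_*a=K$. Therefore $T_{\varepsilon,\infty}f=f*K_{\varepsilon I}$. This tends to $c_hf$ in $L^p$, and uniformly when $f\in C_c$.

For a.e. convergence, choose a maximal $1$-separated set $\{b_j\}$ in $\{b\ge I\}$, for the invariant metric of $P$. Let $E_j=\{x:|xb_j^{-1/2}|\le C\}$, with $C$ large. Every matrix $I+x'x$ is comparable to some $b_j$. Hence
$$H\lesssim\sum_jc_j\frac{1_{E_j}}{|E_j|},\qquad c_j=\det(b_j)^{-\lambda/2}.$$
Choose $q<1$ with $q\lambda>m-1$. By separation, inversion and (2),
$$\sum_j c_j^q\lesssim\int_{b>I/C}\det(b)^{-q\lambda/2}d_*b<\infty.$$
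The maximal operator $\mathcal M_j$ over dilates of $E_j$ is linearly conjugate to the Hardy–Littlewood operator. For any ball $B$, Kolmogorov's inequality gives
$$\int_B\sup_\varepsilon|f*K_{\varepsilon I}|^q\lesssim\sum_jc_j^q\int_B(\mathcal M_jf)^q\lesssim|B|^{1-q/p}\|f\|_p^q.$$
Density of $C_c$ now gives a.e. convergence, including for $p=1$. ∎

## 4. The positive part of Theorem 1(b)

Fix $2\le p<p_0$, and put
$$\Lambda(y)=\langle y\rangle/|y|_m=\langle(y'y)^{-1/2}\rangle\ge\max(1,1/\sigma_m(y)).$$

**Lemma 4.** There are $\eta_0>0$, $L$ and $C$ with the following property. Let $b$ be a bounded smooth function from $M^\circ$ to a Hilbert space $\mathcal H$, with $[b]_L\le\Lambda^{\eta_0}$. Then for every unit ball $B$ and every Schwartz function $f$,
$$\|b(D)f\|_{L^2(B;\mathcal H)}\le C\|f\|_p.$$

*Proof.* The condition $p<p_0$ allows us to choose
$$(n+m-1)(1-2/p)<\gamma<\gamma_1<n-m+1,\qquad 0<\eta_0<(\gamma_1-\gamma)/2.$$
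By Hölder's inequality, $\|\langle x\rangle^{-\gamma/2}f\|_2\lesssim\|f\|_p$. Translate $B$ to the origin, take $\varphi\in L^2(B;\mathcal H)$ of norm one, and define $\hat F=(\hat\varphi,b)_{\mathcal H}$. By duality it suffices to prove $\|\langle x\rangle^{\gamma/2}F\|_2\lesssim1$.

A smooth dyadic partition in $\Lambda$ gives $b=\sum_{l\ge0}b_l$, with $\Lambda\asymp2^l$ on the support of $b_l$ and $[b_l]_L\lesssim2^{l\eta_0}$. Each $b_l$ extends smoothly by zero to $M$. Write $F=\sum F_l$ accordingly.

Fix an even integer $N\ge\gamma/2$, and let $L=mN$. The polynomials satisfying $|Q(x)|\lesssim\langle x\rangle^N$ have degree at most $L$. By (4) they form a translation-invariant space, which is therefore closed under differentiation. For each such $Q$ we claim
$$|Q(\pm i\partial)b_l(y)|\lesssim\Lambda(y)^N[b_l]_L(y).\tag{8}$$
Indeed, freeze $g=(y'y)^{-1/2}$ and change variables by $z=yg$. This moves $y$ to the compact set $\{z'z=I\}$ and replaces $Q$ by $Q(\cdot\,g)$. By (4), the coefficients of $Q(\cdot\,g)$ are $O(\langle g\rangle^N)$, which proves (8).

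Next let $\psi=\partial^\nu\hat\varphi$ with $|\nu|\le L$. Since $\varphi$ is supported in $B$, we have $\psi=\psi*\zeta$ for a fixed Schwartz function $\zeta$. Hence $|\psi|^2\lesssim|\psi|^2*|\zeta|$. By Lemma 2 and (4), $\Lambda^{\gamma_1}$ has uniformly bounded integrals over unit balls. Thus $\int\Lambda^{\gamma_1}|\psi|^2\lesssim1$.

Apply Plancherel, Leibniz's rule and (8) to the polynomial $\langle x\rangle^N$. We obtain
$$\|\langle x\rangle^jF_l\|_2\lesssim2^{l(j+\eta_0-\gamma_1/2)}$$
for $j=N$. The case $j=0$ is immediate, and Hölder's inequality gives $j=\gamma/2$. The exponent is then negative, so we can sum over $l$. ∎

We will show that, for some $\eta>0$ and all $\rho_0>1$,
$$\Big\|\sup_{\varepsilon\le1,\ \rho\ge\rho_0}|T_{\varepsilon,\infty}f-T_{\varepsilon,\rho}f|\Big\|_{L^2(B)}\lesssim\rho_0^{-\eta/2}\|f\|_p.\tag{9}$$
The supremum decreases with $\rho_0$, so (9) makes it tend to zero a.e. Together with §3, this proves the positive part of (b). By (7) and monotone convergence, it suffices to prove (9) for Schwartz $f$.

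In the coordinates (1), fix $t_m=s$ and $t_1=t$. Let $b_{s,t}(y)$ be the integral of $\hat h(ya^{1/2})$, with the density in (1), over the other variables. Put $b_{s,t}=0$ if $s\ge t$. Then
$$T_{\varepsilon,\infty}f-T_{\varepsilon,\rho}f=\int_{e^{2t}\ge\rho}\int_{e^{2s}>\varepsilon}b_{s,t}(D)f\,ds\,dt.\tag{10}$$

Choose $0<\eta<\min(1,\eta_0,\lambda-m+1)$, and let $\omega(\tau)=\min(\tau,1/\tau)$. We claim that, for every $L$,
$$[b_{s,t}]_L(y)\lesssim\omega(e^s|y|)^\eta A_t(y),\qquad A_t(y)=(1+e^t\sigma_m(y))^{-\eta}\le e^{-\eta t}\Lambda(y)^\eta.\tag{11}$$
For $z=ya^{1/2}$ we have $\sigma_m(z)\le e^s\sigma_1(y)\le\sigma_1(z)$ and $e^t\sigma_m(y)\le\sigma_1(z)$. Consequently,
$$\frac{1+e^t\sigma_m(y)}{\omega(e^s|y|)}\lesssim\frac{(1+|z|)^{m+2}}{|z|_m}.$$
Since $D_X$ commutes with right multiplication, it remains to bound the slice integral of $\Theta(ya^{1/2})$, where $\Theta(z)=|z|_m^{\lambda-\eta}(1+|z|)^{-N}$ and $N$ is large.

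Replace $(t_m,t_1)$ by $(s-\tau,t+\tau')$ with $0\le\tau,\tau'\le1$. This increases the density in (1) and changes $\Theta$ by a bounded factor. Averaging over $\tau,\tau'$ bounds the slice integral by $C\int_P\Theta(ya^{1/2})\,d_*a$. By (3) and (2), this is a finite constant. This proves (11).

Take $\phi\in C_c^\infty(\{|x|<1\})$ with integral one. For integers $j\le0$ put
$$b_t=\int_{\mathbb R}b_{s,t}\,ds,\qquad d_{j,t}(y)=\big(1-\hat\phi(e^jy)\big)\int_j^\infty b_{s,t}\,ds-\hat\phi(e^jy)\int_{-\infty}^jb_{s,t}\,ds.$$
Then $\int_j^\infty b_{s,t}\,ds=\hat\phi(e^jy)b_t+d_{j,t}$. We have $[\hat\phi]_L(y)\lesssim(1+|y|)^{-1}$ and $[1-\hat\phi]_L(y)\lesssim\min(1,|y|)$. So (11) gives $[d_{j,t}]_L\lesssim\omega(e^j|y|)^\eta A_t$.

It follows that the symbols $b_t$, $(d_{j,t})_j$ and $(b_{s,t})_s$ satisfy $[\,\cdot\,]_L\lesssim A_t$, with values in $\mathbb C$, $\ell^2$ and $L^2(\mathbb R)$ respectively. Furthermore,
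$$\sup_{s_0\le0}\Big|\int_{s_0}^\infty b_{s,t}(D)f\,ds\Big|\lesssim\mathcal M_{\rm loc}(b_t(D)f)+\Big(\sum_j|d_{j,t}(D)f|^2\Big)^{1/2}+\Big(\int|b_{s,t}(D)f|^2ds\Big)^{1/2},$$
where $\mathcal M_{\rm loc}$ is the maximal operator over radii at most one. It maps $L^2(2B)$ to $L^2(B)$. By Lemma 4, the right side has $L^2(B)$ norm $O(e^{-\eta t}\|f\|_p)$. Integrating in (10) proves (9). ∎

## 5. The negative parts of Theorem 1

### 5.1. Two tools

We use the following explicit Besicovitch construction (see Keich [K]).

**Lemma 5.** Let $\delta=2^{-N}$, and enumerate as $\ell_j$ the $2^N$ affine functions
$$t\mapsto\sum_{i=1}^N\epsilon_i2^{-i}(t-i/N),\qquad\epsilon_i\in\{0,1\}.$$
Their slopes lie in $[0,1)$ and are $\delta$-separated. The union of the strips $\{0\le t\le1,\ |\tau-\ell_j(t)|\le\delta\}$ has area at most $4/N$. For $t\ge2$, the values $\ell_j(t)$ are $\delta$-separated.

*Proof.* If $(k-1)/N\le t\le k/N$, the terms with $i\ge k$ sum to a number in $[-4\cdot2^{-k}/N,0]$. There are $2^{k-1}$ choices of the earlier terms. So the section of the union has length at most $2/N+2^{k-N}$, and integration gives the area bound. If $t\ge2$ and two digit strings first differ at $k$, the values differ by at least $(2^{-k}-\sum_{i>k}2^{-i})(t-k/N)\ge\delta$. ∎

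Write $x=[X|z]$ and $y=[Y|\xi]$, separating the last column. For $Y$ of rank $m-1$, let $d_Y(\xi)$ be the distance from $\xi$ to the range of $Y$. If $y_R=[RY+Z\,|\,\xi]$ with $Z$ fixed, then for a.e. $s\in P$,
$$1_{\{s<y_R'y_R\}}\longrightarrow1_{\{s_{mm}<d_Y(\xi)^2\}}\qquad(R\to\infty).\tag{12}$$
Indeed, the upper left block of $y_R'y_R-s$ is eventually positive definite, and its Schur complement tends to $d_Y(\xi)^2-s_{mm}$.

Define $\kappa(t)=\int_{s_{mm}<t^2}u\,d_*s$. This function is bounded and continuous, with $\kappa(0)=0$ and $\kappa(\infty)=c_h\ne0$. Let $\mathcal K_Y$ be the operator in the variable $z$ with multiplier $\kappa(d_Y(\xi))$.

For $Y_0=[e_1,\dots,e_{m-1}]$, this operator acts only in $(z_m,\dots,z_n)$. Its kernel in these variables is an orthogonally invariant distribution. It is not supported at the origin, because a bounded nonconstant function is not a polynomial. Hence there are $r_0>0$ and $\zeta_0\in C_c^\infty(\mathbb R^{n-m+1})$, supported within $r_0/10$ of $-r_0e_n$, such that
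$$\mathcal K_{Y_0}\zeta_0(0)=1.$$

### 5.2. Failure for $p<2$, and failure in norm for $p\neq2$

Let $1\le p<2$. Along each line of Lemma 5, place a rectangle of half-length $3/10$ and half-width $\delta/10$, centered over $t=1/2$. Their union has area $O(1/N)$. Their translates by three units along the lines lie in $\{t>2\}$ and are disjoint.

Dilate this configuration by $r_0/3$ and place it in the $(z_n,z_1)$-plane. We obtain rigid motions $g_j$ of that plane, with bounded translation parts and distinct rotation parts $O_j$, such that:

- the rectangles $g_j\{|z_1|\le r_0\delta/30,\ |z_n+r_0|\le r_0/10\}$ have a union of area $O(1/N)$;
- the rectangles $g_j\{|z_1|\le r_0\delta/30,\ |z_n|\le r_0/10\}$ are disjoint.

Let $g_j$ fix the other coordinates, and put $Y_j=O_jY_0$. Define
$$f_0[X|z]=1_{\{|X|\le1,\ |z_1|\le r_0\delta/30,\ |z_i|\le1\ (1<i<m)\}}\,\zeta_0(z_m,\dots,z_n),\qquad f_j[X|z]=f_0[X|g_j^{-1}z].$$
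Then $\sum_j\|f_j\|_2^2\lesssim1$, and the union of the supports has measure $O(1/N)$. Also $|\mathcal K_{Y_j}f_j|\ge1/2$ on disjoint sets $E_j$, which lie in a fixed ball and have total measure $\gtrsim1$.

Set $f=\sum_j\pm e^{-iRX\cdot Y_j}f_j$. For large $R$, the Riemann–Lebesgue lemma gives $\|f\|_2\lesssim1$ for all choices of signs. Therefore $\|f\|_p\lesssim N^{1/2-1/p}$. By (3), (12) and Plancherel,
$$\lim_{R\to\infty}\lim_{\varepsilon\to0}\Big\|T_{\varepsilon,1}f-\sum_j\pm e^{-iRX\cdot Y_j}\mathcal K_{Y_j}f_j\Big\|_2=0.$$
At a point of $E_j$, the last sum has modulus at least $1/2$ for at least half of the sign choices, as one sees by flipping the $j$th sign. So we can fix $R$ and the signs such that, for all small $\varepsilon$, $|T_{\varepsilon,1}f|\ge1/4$ on a subset of a fixed ball of measure $\gtrsim1$. The constants do not depend on $N$.

For each positive integer $i$ we have
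$$T_{i^2\varepsilon,i^2}[f(\cdot/i)]=(T_{\varepsilon,1}f)(\cdot/i).$$
The dilated set meets some unit ball in measure $\gtrsim1$, and we translate that ball to a fixed unit ball $B$. Choose $N$ large and then $\varepsilon$ small, depending on $i$. This gives $\varepsilon_i\to0$, operators $T_i=T_{\varepsilon_i,i^2}$ and functions $F_i$ with
$$\|F_i\|_p\to0,\qquad|\{x\in B:|T_iF_i(x)|\ge1/4\}|\gtrsim1.$$

Thus the $T_i$ are not equicontinuous from $L^p$ to the space of measurable functions on $B$ with convergence in measure. By the Banach–Steinhaus theorem, there is $f\in L^p$ for which $T_if$ does not converge in measure on $B$. In particular, it converges neither a.e. nor in norm.

Since the $T_i$ are convolutions, we also have $\|T_i\|_{p'\to p'}=\|T_i\|_{p\to p}\to\infty$. So norm convergence fails for every exponent above $2$ as well. This proves (c).

### 5.3. Failure for $p\ge p_0$

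In this subsection $p=p_0$. We construct counterexamples in $L^{p_0}\cap L^\infty$, which serve for all larger exponents.

**Step 1: functions concentrated far away.** Let $\psi(Y,\theta)$ be smooth and compactly supported in $M^\circ_{n,m-1}\times\mathbb R^{m-1}$. Define
$$\Psi(X,\theta)=\int\psi(Y,\theta)e^{-iX\cdot Y}dY,\qquad\mathcal E\psi[X|z]=\int\Psi(X+z\theta',\theta)\,d\theta.$$
Let $\zeta=\zeta_1\otimes\zeta_0$, where $\zeta_1\in C_c^\infty(\mathbb R^{m-1})$ and $\zeta_1(0)=1$. Put
$$f_R[X|z]=\zeta(z/R)\,\mathcal E\psi[X|z].$$
This is a Schwartz function, and $|z|\asymp|z_n|\asymp R$ on its support. By Fourier inversion for $\zeta$,
$$T_{\varepsilon,R^2}f_R(x)=(2\pi)^{-n}\iiint\psi(Y,\theta)\hat\zeta(\xi)\,\Phi_{\varepsilon,R^2}(y)\,e^{-ix\cdot y}\,d\xi\,dY\,d\theta,\qquad y=[Y\,|\,Y\theta+\xi/R].$$
For $g=\begin{pmatrix}I&-\theta\\0&1\end{pmatrix}$ we have $Ryg=[RY|\xi]$. Apply (12) to $g'sg$ and use the conjugation invariance of $u$. As $\varepsilon\to0$ and $R\to\infty$ jointly, we get $\Phi_{\varepsilon,R^2}(y)\to\kappa\big(d_Y(\xi)/\sqrt{1+|\theta|^2}\big)$ for a.e. $\xi$. Therefore
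$$T_{\varepsilon,R^2}f_R\to\mathcal E(\Gamma\psi)\quad\text{locally uniformly},\tag{13}$$
where
$$\Gamma(Y,\theta)=(2\pi)^{-n}\int\hat\zeta(\xi)\,\kappa\Big(\frac{d_Y(\xi)}{\sqrt{1+|\theta|^2}}\Big)d\xi.$$
The function $\Gamma$ is continuous, and $\Gamma(Y_0,0)=1$.

To estimate $f_R$, write $X=\bar X-zv'$, where $v\in\mathbb R^{m-1}$ and $\bar X$ has last row zero. Then $dX=|z_n|^{m-1}d\bar X\,dv$ and
$$\mathcal E\psi[X|z]=|z_n|^{1-m}\int\Psi\big(\bar X+(z/z_n)\tau',\,v+\tau/z_n\big)\,d\tau.$$
On the support of $f_R$, the integrand decreases rapidly in $(\bar X,v,\tau)$, uniformly for large $R$. Hence $\|f_R\|_\infty\to0$.

After rescaling $z$ by $R$, the power of $R$ in $\|f_R\|_p^p$ is $n+(m-1)(1-p)=0$. Dominated convergence and Minkowski's inequality give
$$\limsup_{R\to\infty}\|f_R\|_p^p\le C\int\Big(\int\|\Psi(\bar X+e_n\tau',\theta)\|_{L^p(d\bar X)}\,d\tau\Big)^pd\theta,\tag{14}$$
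with $C$ independent of $\psi$.

**Step 2: the choice of $\psi$.** For $J=(j_1,\dots,j_{m-1})$, use Lemma 5 to define
$$\ell_J(t)=(\ell_{j_1}(t),\dots,\ell_{j_{m-1}}(t))=s_Jt+b_J.$$
Denote the last row of $Y$ by $Y_n$ and its other rows by $\bar Y$, and similarly for $X$. Fix a small $c>0$, independent of $N$. Fix a smooth $g\ge0$ of integral one, supported in the ball of radius $c^2$ about the origin. Put $\theta_J=-cs_J$ and
$$\psi_J(Y,\theta)=\delta^{-n(m-1)}e^{ib_J\cdot Y_n/\delta}\,g\Big(\frac{\bar Y-\bar Y_0}\delta,\,Y_n,\,\frac{\theta-\theta_J}\delta\Big),\qquad\psi=\sum_J\pm\psi_J.$$
Then $\int|\psi_J|=1$, and the $\theta$-supports are disjoint. For a fixed Schwartz function $G$,
$$|\Psi_J(X,\theta)|=\delta^{1-m}\big|G\big(\delta\bar X,\ X_n-b_J/\delta,\ (\theta-\theta_J)/\delta\big)\big|.$$
There are $\delta^{1-m}$ indices $J$. Thus (14) gives, for all signs,
$$\limsup_{R\to\infty}\|f_R\|_p^p\lesssim\delta^{-(m-1)p-(n-1)(m-1)}=\delta^{-nm}.\tag{15}$$

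Let $\Pi_J$ be the set of matrices $[X|z]$ whose entries outside the last row have modulus less than $1/\delta$, and which satisfy
$$0<c\delta z_n<1,\qquad|\delta X_n-\ell_J(c\delta z_n)|_\infty<\delta.$$
Then $\sum_J|\Pi_J|\asymp\delta^{-nm}$. By Lemma 5, the union $\Omega=\bigcup_J\Pi_J$ has measure $O(\delta^{-nm}/N)$.

For $x\in\Pi_J$ we have $|X_n+z_n\theta_J-b_J/\delta|_\infty<1$ and $|x|=O(1/(c\delta))$. So the phase $b_J\cdot Y_n/\delta-(X+z\theta')\cdot Y$ varies by $O(c)$ on the support of $\psi_J$. On that support $\Gamma$ is close to one. Hence $|\mathcal E(\Gamma\psi_J)|\ge1/2$ on $\Pi_J$ if $c$ is small enough.

Averaging over signs, we can choose them so that $H=\mathcal E(\Gamma\psi)$ satisfies $\int_\Omega|H|^2\gtrsim\delta^{-nm}$. Since $p>2$,
$$\int_\Omega|H|^2\lesssim|\Omega|^{1-2/p}\|H1_\Omega\|_{L^{p,\infty}}^2.$$
So there are $\mu>0$ and a finite union $E$ of closed cubes such that
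$$|H|>\mu\ \text{ on }E,\qquad\mu^p|E|\gtrsim N^{p/2-1}\delta^{-nm}.$$

Given a positive integer $q$, take $N$ large and multiply $f_R$ by $q/\mu$. By (13) and (15), for all sufficiently small $\varepsilon$ and large $R$,
$$\|f_R\|_p^p\le2^{-q}|E|,\qquad|T_{\varepsilon,R^2}f_R|\ge q\ \text{ on }E.\tag{16}$$
We still have $\|f_R\|_\infty\to0$, and $|z|\asymp R$ on the support. By translation and dilation, every homothetic copy of $E$ has a family with all these properties.

**Step 3: divergence almost everywhere.** For each $q$, Vitali's covering theorem gives finitely many disjoint homothetic copies of $E$ that fill $\{|x|<q\}$ up to measure $2^{-q}$. Enumerate all these copies as $E_i$, with corresponding integers $q_i\to\infty$. Then $\sum_i2^{-q_i}|E_i|<\infty$, and a.e. point lies in infinitely many $E_i$.

Inductively choose $\varepsilon_i\to0$ and $R_i\to\infty$. Write $T_i=T_{\varepsilon_i,R_i^2}$, and let $f_i$ be the function satisfying (16) for $E_i$ and these parameters. We can arrange that the $f_i$ have disjoint supports and
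$$\|f_i\|_\infty\le2^{-i},\qquad\|T_jf_i\|_\infty\le2^{-i}\ \ (j<i),\qquad\Big\|(T_i-c_h)\sum_{j<i}f_j\Big\|_\infty\le1.$$
The second condition is possible because $T_j$ has an integrable kernel. The third is possible because $T_{\varepsilon,\rho}F\to c_hF$ uniformly when $\hat F\in L^1$.

Then $f=\sum f_i$ belongs to $L^{p_0}\cap L^\infty$, and $|T_if|\ge q_i-|c_h|-2$ on $E_i$. So $\limsup_i|T_if|=\infty$ a.e. This completes (b).

**Step 4: failure of absolute convergence.** Use (16) with $q=1$, fixing $E$ and a small $\varepsilon$. For each Schwartz function $F$, the integrals $T_{\varepsilon,\rho}F$ converge uniformly as $\rho\to\infty$. We can therefore choose $\rho_1<R_1^2<\rho_2<R_2^2<\cdots$ so that the $f_{R_j}$ have disjoint supports and, with $D_i=T_{\varepsilon,R_i^2}-T_{\varepsilon,\rho_i}$,
$$\|T_{\varepsilon,\rho_i}f_{R_i}\|_\infty\le\tfrac12,\qquad\|D_if_{R_j}\|_\infty\le2^{-i-j}\quad(i\ne j).$$
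The function $f=\sum j^{-1}f_{R_j}$ belongs to $L^{p_0}\cap L^\infty$. On $E$,
$$\int_{a>\varepsilon I}|f*h_a|\,d_*a\ge\sum_i|D_if|\ge\sum_i\Big(\frac1{2i}-2^{-i}\Big)=\infty.$$
This completes the proof of Theorem 1. ∎

## 6. Riesz potentials and Radon transforms

We use two published facts.

First, $\widehat{\mu_\alpha*\phi}=|y|_m^{-\alpha}\hat\phi$ for Schwartz $\phi$, in the sense of analytic continuation ([R]; [OOR, Theorem 2.4]). We need this only when $\operatorname{Re}\alpha<n-m+1$ or $\hat\phi\in C_c^\infty(M^\circ)$. In those cases the right side is an ordinary integrable function.

Second, for $1\le k\le n-m$ and integrable $F$, [OOR, Lemma 2.3] states
$$\int d_*\xi\int_{M_{n-k,m}}F(\xi z)|z|_m^k\,dz=(2\pi)^{-km}C_k\int_MF(y)\,dy.\tag{17}$$

### Proof of Theorem 2

Put $\mu=|\mu_\alpha|$. We have
$$\mu(B(x,1))\lesssim\langle x\rangle^{\beta-n}.\tag{18}$$
For $\beta>m-1$, this is Lemma 2. For $\alpha=k\le n-m$, the convolution of the positive measure $\mu_k$ with a Gaussian has Fourier transform in $S^{-k}$, so (18) follows from Lemma 3(a).

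The right side of (18) belongs to $L^{p'}$ when $p<p_\beta$. Hence
$$\sup_x\int_{B(x,1)}|f|*\mu\lesssim\|f\|_p\qquad(p<p_\beta),\tag{19}$$
which proves sufficiency.

For necessity, note that $\mu(Ag)=|\det g|^\beta\mu(A)$ for $g\in GL_m$. Let $A_R$ consist of the matrices whose first column has length in $[R,2R]$ and whose other columns have length at most one. Then $\mu(A_R)=CR^\beta$ with $C>0$.

Consider the copies $A_RO'$ with $O\in O(m)$. An element $x$ of such a copy satisfies $|xv|\ge R$ for $v=Oe_1$, and $|xe|\le\sqrt m$ for unit vectors $e\perp v$. Two copies are therefore disjoint if the sine of the angle between their vectors $v$ exceeds $2\sqrt m/R$.

Let $F_R$ be a union of $\asymp R^{m-1}$ disjoint copies. Then $F_R=-F_R$, and
$$\mu(F_R)\asymp R^{\beta+m-1},\qquad\int e^{-\operatorname{dist}(x,F_R)}dx\lesssim R^{n+m-1}.$$
For $R_j=4^jm$, the sets $F_{R_j}$ are disjoint. Put
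$$f(x)=\sup_{j\geq1}\ j^{-1}R_j^{-(\beta+m-1)}e^{-\operatorname{dist}(x,F_{R_j})}.$$
If $p\ge p_\beta$, then $p>1$ and $\|f\|_p^p\lesssim\sum j^{-p}<\infty$. However, $f*\mu(x)\gtrsim e^{-|x|}\sum j^{-1}=\infty$ for every $x$. ∎

### Proof of Theorem 3

In each setting we show that $G_a=f*h_a$ everywhere, with $\hat h\in S^{\lambda-\beta}$ and $c_h=c$. Since $\lambda-\beta>m-1$ and $p_\beta<p_0$, all assertions then follow from Theorem 1.

**(i)** Put $\hat h=|y|_m^{-\alpha}\hat w$. Decompose $w=\int w^b\,d_*b$ by Lemma 3(a), and apply the Fourier formula for $\mu_\alpha$ to each $(w^b)_a$. By (18), $\mu$ is uniformly bounded on unit balls. Together with (4), this makes $\mu*\langle\cdot\rangle^{-n-\lambda}$ bounded, so we may integrate in $b$. We obtain
$$\mu_\alpha*w_a=\det(a)^{\alpha/2}h_a.$$
For fixed $a$ we have $|w_a|\lesssim\langle x\rangle^{-n-\lambda}$. So $|w_a|*\mu*|f|$ is bounded, by (19) and (4). Fubini's theorem gives $G_a=f*h_a$.

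**(ii)** For a function $v$ on $M_{n-k,m}$, write $v^\#(x)=\int v(\xi'x)\,d_*\xi$. Fourier inversion and (17) show that $h=w^\#$ satisfies
$$\hat h(y)=C_k|y|_m^{-k}u(y'y).$$
By (5), this symbol belongs to $S^{\lambda-k}$. Since $(w_a)^\#=\det(a)^{k/2}h_a$, Fubini's theorem gives $G_a=f*h_a$ once we know that $|w|^\#\in L^{p'}$.

To check this, apply the same Fourier identity to a Gaussian. Lemma 3(a) gives $(e^{-|\cdot|^2})^\#(x)\lesssim\langle x\rangle^{k-n}$. On $M_{n-k,m}$, the same lemma gives
$$|w(t)|\lesssim\langle t\rangle^{-(n-k+\lambda)}=C\int_Pe^{-\operatorname{tr}b}\,e^{-|tb^{1/2}|^2}\det(b)^{(n-k+\lambda)/2}\,d_*b.$$
By (4), $\langle x\rangle\le\langle xb^{1/2}\rangle\det(I+b)^{1/2}\det(b)^{-1/2}$. Therefore
$$|w|^\#(x)\lesssim\langle x\rangle^{k-n}\int_Pe^{-\operatorname{tr}b}\det(I+b)^{(n-k)/2}\det(b)^{\lambda/2}\,d_*b\lesssim\langle x\rangle^{k-n}.$$
This belongs to $L^{p'}$ for $p<p_k$. ∎
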